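\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Largest cliques in dual polar graphs]{The Largest $\{0,1,\ldots,t\}$-Cliques in Dual Polar Graphs of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E20; 05D05; 05E30}

\begin{abstract}
A $\{0,1,\ldots,t\}$-clique of a dual polar graph is a set of generators of a finite classical polar space which pairwise meet in codimension at most $t$. We classify the largest such cliques for all $t$, all fields and all types of polar space, provided that the rank $d$ exceeds an absolute constant. Previously they were known for $t=O(\sqrt d)$ and, with one exception, for $t=d-1$. We also obtain the following.
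\begin{enumerate}[(a)]
\item A conjecture of Ihringer and Metsch fails as stated, but holds in large rank once three families are added to it.
\item In $H(2d-1,q)$ with $d$ large and odd, the largest sets of pairwise intersecting generators consist of all generators on a point.
\item We prove a stability theorem in large rank, and a bound for all ranks which is sharp up to an absolute constant factor, except in one Hermitian case.
\end{enumerate}

\smallskip
\noindent\textbf{Erd\H{o}s-Ko-Rado Theorem; Polar Space; Dual Polar Graph; Anticode}
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} bounds the size of a uniform family of pairwise intersecting sets. Its extension to larger intersections is completely understood for sets \cite{AK} and for subspaces of a vector space \cite{FW,Hsieh}. We study the same problem for generators of a finite classical polar space of rank $d$ over $\bbF_q$. As in \cite{IM}, a \emph{$(d,t)$-EKR set} is a set of generators which pairwise meet in dimension at least $d-t$, and $c_{d,t}$ is the largest size of such a set. The cases $t\le1$ are easy \cite[Section 3]{IM}.

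For $t=d-1$, Stanton \cite{Stanton} gave eigenvalue bounds. Pepe, Storme and Vanhove \cite{PSV} found the largest sets, except in $H(2d-1,q)$ with $d\ge5$ odd. There the best bound, due to Metsch \cite{Metsch}, is about $\sqrt q$ times the number of generators on a point. Brouwer and Hemmeter \cite{BH} treated $t=2$ in the non-Hermitian spaces. Ihringer and Metsch \cite{IM} determined the largest sets for $t\le\sqrt{8d/5}-2$ if $q\ge3$, and for $t\le\sqrt{8d/9}-2$ if $q=2$. For larger $t$, Schmidt and Wei\ss{} \cite{SW} recently improved the upper bounds by linear programming, but their bounds are in general far above the known constructions.

The \emph{type} of $Q^+(2d-1,q)$, $H(2d-1,q)$, $Q(2d,q)$, $W(2d-1,q)$, $H(2d,q)$ and $Q^-(2d+1,q)$ is $e=0,\frac12,1,1,\frac32$ and $2$, respectively. For even $q$ we identify $W(2d-1,q)$ with the isomorphic polar space $Q(2d,q)$. Throughout the paper we put
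\[
k=d-t,\qquad r=\lfloor t/2\rfloor,\qquad n_t=\prod_{i=0}^{t-1}(q^{i+e}+1).
\]

\begin{example}\label{ex}
The following are $(d,t)$-EKR sets. The subspaces $U,U'$ are totally isotropic, and in (b)--(e) they are called vertices.
\begin{enumerate}[\rm(a)]
\item A \emph{ball}: all generators which meet $U$ in dimension at least $\dim U-r$, where $\dim U=d$ for even $t$ and $\dim U=d-1$ for odd $t$. We write $b_{d,t}$ for its size.
\item A \emph{star}: the $n_t$ generators on $U$, where $\dim U=k$.
\item For $e=0$ and $t$ even, a \emph{half-star}: the $\prod_{i=1}^t(q^i+1)$ generators of one class on $U$, where $\dim U=k-1$.
\item For $e=0$ and $t$ odd: the generators of one class on $U$ together with those of the other class on $U'$, where $\dim U=\dim U'=k$ and $\dim(U\cap U')\ge k-1$. The size is $n_t$.
\item For $Q(2d,q)$ and $t$ even, a \emph{hyperbolic star}: the $n_t$ generators of one class of a section $Q^+(2t+1,q)$ of the quotient $U^\perp/U$, where $\dim U=k-1$.
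\end{enumerate}
\end{example}

The last three examples are cones over extremal sets for $t=d-1$ from \cite{PSV}. Let $n_t^*$ be the size of a half-star if $e=0$ and $t$ is even, and let $n_t^*=n_t$ otherwise. Put $m_{d,t}=\max\{b_{d,t},n_t^*\}$. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. In every finite classical polar space of rank $d\ge d_0$, and for every $t$ with $2\le t\le d-1$, we have $c_{d,t}=m_{d,t}$, and every $(d,t)$-EKR set of this size is one of the sets in Example \ref{ex}.
\end{theorem}

The constant does not depend on $q$. The balls cease to be largest at $t=\frac45d+O(1)$. A similar competition between two shapes is known for affine spaces of symmetric or alternating matrices of bounded rank \cite{dSP}.

Ihringer and Metsch \cite[Section 10]{IM} conjectured that a largest set is always a ball, a star or, for $t=d-1$, a half-star. This list is too short. For instance, in $Q^+(11,2)$ with $t=4$, a half-star has $2295$ elements, a ball has $1366$ and a star has $270$. Theorem \ref{main} gives the correct list in large rank. It also settles, in large rank, the case left open in \cite{PSV}.

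\begin{cor}
For $d\ge d_0$, every largest set of pairwise intersecting generators of $H(2d-1,q)$ consists of all generators on a point.
\end{cor}

We have not computed $d_0$, and we do not determine $c_{d,t}$ for $d<d_0$. For all ranks we have the following bound.

\begin{cor}\label{allranks}
There is an absolute constant $C$ such that $c_{d,t}\le Cm_{d,t}$ whenever $2\le t<d$, unless $e=\frac12$ and $t$ is even. In that case $c_{d,t}\le C\sqrt q\,m_{d,t}$.
\end{cor}

Section \ref{sec:basic} collects facts on polar spaces. The main new tool is a recursion in Section \ref{sec:rec}, which passes from $(d,t)$ to $(d-1,t)$ and $(d-1,t-2)$ with almost no loss. Section \ref{sec:ball} treats sets close to a ball. The eigenvalue estimates of Section \ref{sec:scheme} are used in Section \ref{sec:base} for the case $t=d-1$, and in Section \ref{sec:star} for sets close to a star. Section \ref{sec:proof} contains the stability theorem and the proofs of the results above.

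\section{Combinatorial Properties of Polar Spaces}\label{sec:basic}

We refer to \cite[Section 9.4]{BCN} for the standard facts in this paragraph. Dimensions are vector space dimensions, and for quadrics ``totally isotropic'' means totally singular. Let $X$ be the set of generators, so $|X|=n_d$. The distance in the dual polar graph is $\partial(x,y)=d-\dim(x\cap y)$. Put
\[
[n]=\frac{q^n-1}{q-1},\qquad s=q^e,\qquad \omega=q^{d-1+e}.
\]
There are $[d](\omega+1)$ points, and a totally isotropic $(d-1)$-space lies in $s+1$ generators. Let $\Gamma_i(c)$ and $\Gamma_{\le i}(c)$ be the sets of generators at distance exactly $i$ and at most $i$ from $c\in X$. Each $(d-i)$-subspace of $c$ equals $y\cap c$ for exactly $q^{\binom i2+ie}$ generators $y$. Hence
\[
\sigma_i:=|\Gamma_i(c)|=\gauss di q^{\binom i2+ie}.
\]
In particular $\sigma_d>n_d/3$ if $e>0$. The generators on a totally isotropic subspace $U$ are identified with the generators of the quotient $U^\perp/U$, which has the same type. Two of them are \emph{opposite} if they meet exactly in $U$.

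All constants implied by $O(\cdot)$ are absolute, and ``large'' means larger than an absolute constant. The symbol $o(\cdot)$ refers to $d\to\infty$, uniformly in $q$, $e$ and $t$.

For a totally isotropic subspace $U$ and $x\in X$, put $\pi_Ux=U+(x\cap U^\perp)$. This is a generator on $U$.

\begin{lemma}\label{gate}
Let $x,y\in X$.
\begin{enumerate}[\rm(a)]
\item We have $\partial(x,\pi_Ux)=\dim U-\dim(x\cap U)$. Every generator $z$ on $U$ satisfies $\partial(x,z)=\partial(x,\pi_Ux)+\partial(\pi_Ux,z)$.
\item We have $\partial(\pi_Ux,\pi_Uy)\le\partial(x,y)$.
\item If $x'$ is a neighbour of $x$ and $x\cap y\not\subseteq x'$, then $x'\cap y=x'\cap x\cap y$ and $\partial(x',y)=\partial(x,y)+1$.
\item For $c\in X$, let $W_y$ be the annihilator of $y\cap c$ in the dual space $c^*$. If $y,y'\in\Gamma_m(c)$, then $\partial(y,y')\ge 2m-2\dim(W_y\cap W_{y'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
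Part (a) follows from $z\cap\pi_Ux=U+(x\cap z)$. By (a) and the triangle inequality,
$\partial(x,\pi_Ux)+\partial(\pi_Ux,\pi_Uy)\le\partial(x,y)+\partial(y,\pi_Uy)$.
Adding the same inequality with $x$ and $y$ interchanged gives (b). In (c) we have $x=\pi_{x\cap x'}y$, so (a) applies.

For (d), put $T=y\cap c$, $T'=y'\cap c$ and $w=\dim(W_y\cap W_{y'})$. Then $\dim(T+T')=d-w$ and $\dim(T\cap T')=d-2m+w$. The subspaces $y\cap y'$ and $T+T'$ meet in $T\cap T'$ and span a totally isotropic subspace. Hence $\dim(y\cap y')\le d-2m+2w$.
\end{proof}

For odd $t$, we count the elements of a ball according to their image under $\pi_U$. This gives
\begin{equation}\label{ballsize}
b_{d,2r}=\sum_{i=0}^r\sigma_i,\qquad b_{d,2r+1}=(s+1)\sum_{i=0}^r\gauss{d-1}{i}q^{\binom i2+i(e+1)}.
\end{equation}

\begin{lemma}\label{sizes}
Let $d$ be large and $2\le t<d$.
\begin{enumerate}[\rm(a)]
\item We have $\sigma_i/\sigma_{i-1}=q^{d-i+O(1)}$ and $\sigma_0+\dots+\sigma_{r-1}\le q^{r-d+O(1)}\sigma_r$.
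\item If $k\ge2$, then $b_{d,t}=b_{d-1,t}+\omega b_{d-1,t-2}$ and $b_{d-1,t}\le(q^{-r}+q^{-d/3})b_{d,t}$.
\item If $3k>t$, then $n_t\le q^{O(1)-d}b_{d,t}$. If $k<d/10$, then $b_{d,t}\le q^{-d^2/30}n_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both sums in \eqref{ballsize}, the $i$th term is $q^{d-i+O(1)}$ times the preceding one. This gives (a). The identity in (b) follows from $\gauss ni=\gauss{n-1}i+q^{n-i}\gauss{n-1}{i-1}$. The last term of $b_{d-1,t}$ is at most $q^{-r}$ times that of $b_{d,t}$, and the other terms add up to at most $q^{r-d+O(1)}b_{d,t}$. This gives the inequality in (b).

We have $\log_qb_{d,t}=r(d-r)+\binom r2+re+O(1)$ and $\log_qn_t=\binom t2+te+O(1)$. Hence
\[
\log_q(b_{d,t}/n_t)=r\bigl(d-\tfrac54t+O(1)\bigr).
\]
If $3k>t$, then $d-\frac54t>d/16$, and the right-hand side is at least $d-O(1)$ both for $r\ge16$ and for $1\le r<16$. If $k<d/10$, then $d-\frac54t<-d/8$ and $r>0.4d$. This proves (c).
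\end{proof}

By a \emph{generalized star} we mean a star or a hyperbolic star. The next lemma shows that the two behave alike.

\begin{lemma}\label{transfer}
Let $Q(2d,q)$ be the section of $Q^+(2d+1,q)$ by a hyperplane $\Pi$. For a generator $x$ of $Q^+(2d+1,q)$ put $\iota x=x\cap\Pi$. Let $X^+$ be either of the two classes of generators, and let $t\ge2$ be even.
\begin{enumerate}[\rm(a)]
\item The map $\iota$ is a bijection from $X^+$ to $X$. For any two generators, $\partial(x,y)-\partial(\iota x,\iota y)\in\{0,1\}$. If $P\subseteq\Pi$ is a point of the quadric, then $\iota\pi_P=\pi_P\iota$.
\item Under $\iota$, the $(d+1,t)$-EKR sets in $X^+$ correspond to the $(d,t)$-EKR sets. The sets $\Gamma_{\le r}(c)\cap X^+$ with $\Gamma_r(c)\subseteq X^+$ correspond to the balls. The half-stars correspond to the generalized stars, and those with vertex in $\Pi$ correspond to the stars.
\item If $3k\le t$, then for any two half-stars we can choose $\Pi$ so that it contains both vertices.
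\end{enumerate}
\end{lemma}
\begin{proof}
Every generator of $Q(2d,q)$ lies in one generator of each class. Intersecting with $\Pi$ lowers dimensions by at most one, and $\pi_P\iota x\subseteq\iota\pi_Px$. This proves (a).

The first two claims of (b) follow from (a), since the parity of a distance in $Q^+(2d+1,q)$ is determined by the classes. A half-star with vertex $U\subseteq\Pi$ is mapped onto the star with vertex $U$. If $U\not\subseteq\Pi$, we factor out $U\cap\Pi$, so that $U$ is a point. The half-star is then mapped onto a class of the hyperbolic section $U^\perp\cap\Pi$. Conversely, let $\Pi_1$ be a hyperbolic hyperplane of $\Pi$. Joining a class of $\Pi_1$ to the two singular points of $\Pi_1^\perp$ gives one half-star in each class.

In (c), the vertices $U,U'$ satisfy $\dim(U+U')^\perp\ge2d+2-2k>d+1$. So $(U+U')^\perp$ contains a nonsingular vector $v$, and we take $\Pi=v^\perp$.
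\end{proof}

Thus for $3k\le t$ we can turn two given generalized stars into stars by \emph{changing $\Pi$}. This operation preserves $(d,t)$-EKR sets and generalized stars.

\section{A Recursion for $(d,t)$-EKR Sets}\label{sec:rec}

\begin{prop}\label{rec}
Let $Y$ be a $(d,t)$-EKR set with $t\ge2$ and $k\ge2$. There are a point $P$ and a $(d,t-2)$-EKR set $Y^\circ\subseteq Y$ of generators on $P$ such that
\[
|Y|\le\kappa\,|\pi_PY|+(\omega+1)|Y^\circ|,\qquad\text{where }\kappa=\frac{1+\omega^{-1}}{1-q^{1-k}}\le3.
\]
\end{prop}

In the quotient $P^\perp/P$, the set $\pi_PY$ is a $(d-1,t)$-EKR set by Lemma \ref{gate}(b), and $Y^\circ$ is a $(d-1,t-2)$-EKR set. The inequality should be compared with the identity in Lemma \ref{sizes}(b).

\begin{proof}
Extend $Y$ to a maximal $(d,t)$-EKR set $\tilde Y$. Let $I$ consist of those elements of $\tilde Y$ which have distance at most $t-1$ from all of $\tilde Y$. By maximality, all neighbours of elements of $I$ lie in $\tilde Y$. Hence two elements $x,y$ of $I$ have distance at most $t-2$, since otherwise a neighbour of $y$ would have distance $t$ from $x$.

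For $x\in I$ put $D_x=\emptyset$. For $x\in\tilde Y\setminus I$, let $D_x$ be the set of points of $x$ which lie in some $y\in\tilde Y$ with $\partial(x,y)\ge t-1$. For a point $P$, let $Y_P^\circ$ consist of those $x\in Y$ on $P$ for which $P\notin D_x$. This is a $(d,t-2)$-EKR set, and
\begin{equation}\label{links}
\sum_P|Y_P^\circ|=\sum_{x\in Y}\bigl([d]-|D_x|\bigr).
\end{equation}

Fix $x\in Y$ and $v\in D_x$. Call a hyperplane $H$ of $x$ \emph{good for $v$} if $v\subseteq H$ and there are $y,y_0\in\tilde Y$ such that
\[
v\subseteq y,\qquad\partial(x,y)\ge t-1,\qquad\partial(x,y_0)=t,\qquad x\cap y\not\subseteq H,\qquad x\cap y_0\not\subseteq H.
\]
At least $[d-1]-[d-k]$ hyperplanes are good for $v$. If $v$ lies in an element of $\tilde Y$ at distance $t$ from $x$, we see this by using that element as both $y$ and $y_0$. Otherwise, fix $y$ and $y_0$ satisfying the first three conditions. Then $x\cap y$ and $v+(x\cap y_0)$ have dimension $k+1$, so at most $2[d-k-1]\le[d-k]$ hyperplanes on $v$ are not good.

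Let $P$ be a point outside $x$, and put $H=x\cap P^\perp$ and $z=\pi_Px=H+P$. Let $g(H)$ be the number of points for which $H$ is good, and let $M\subseteq H$ be their span. We claim that, if $g(H)>0$, then at most $q^{d-1-\dim M}$ elements $x'\in Y$ satisfy $\pi_Px'=z$.

Take $v,y,y_0$ as above. By Lemma \ref{gate}(c), we have $\partial(z,y_0)=t+1$, $\partial(z,y)\ge t$ and $v\subseteq z\cap y$. In particular $z\notin Y$, so $H'=x'\cap z$ is a hyperplane of $z$ which does not contain $P$. If $v\not\subseteq H'$, then Lemma \ref{gate}(c) gives $\partial(x',y)\ge t+1$, which is impossible. Hence $M\subseteq H'$, and this leaves $q^{d-1-\dim M}$ choices for $H'$. Moreover, $x'$ is closer to $y_0$ than $z$ is. By Lemma \ref{gate}(a) this forces $x'=\pi_{H'}y_0$, so $H'$ determines $x'$. The claim follows.

Let $f_P(x)$ be the number of $x'\in Y$ with $\pi_Px'=\pi_Px$. As $q^{\dim M}>(q-1)g(H)$, we have $1/f_P(x)\ge(q-1)q^{1-d}g(H)$. Each $H$ arises from exactly $\omega$ points $P$ outside $x$. Therefore
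\[
\sum_P\frac1{f_P(x)}\ge\omega(q-1)q^{1-d}\bigl([d-1]-[d-k]\bigr)|D_x|=\omega(1-q^{1-k})|D_x|.
\]
Since $|\pi_PY|=\sum_{x\in Y}1/f_P(x)$, this and \eqref{links} give
\[
[d]\,|Y|\le\sum_P\left(\frac{|\pi_PY|}{\omega(1-q^{1-k})}+|Y_P^\circ|\right).
\]
The sum has $[d](\omega+1)$ terms, and we choose $P$ so that its term is largest.
\end{proof}

\section{EKR Sets Close to a Ball}\label{sec:ball}

\begin{defi}
A generator $c$ is a \emph{centre} of a $(d,t)$-EKR set $Y$ if $|Y\cap\Gamma_r(c)|>q^{5-k}\sigma_r$.
\end{defi}

A centre can only exist if $k\ge6$. A centre of a subset of $Y$ is a centre of $Y$.

\begin{lemma}\label{walk}
Let $c$ be a centre of $Y$, and let $u\le t+2$. If a generator $y$ has distance at most $u$ from all elements of $Y$, then $\partial(c,y)\le u-r$. In particular $Y\subseteq\Gamma_{\le t-r}(c)$.
\end{lemma}
\begin{proof}
Let $c=x_0,x_1,\ldots,x_r$ be a simple random walk in the dual polar graph, and put $j_i=\dim(x_i\cap y)$. The hyperplane $x_i\cap x_{i+1}$ of $x_i$ is uniformly distributed. So by Lemma \ref{gate}(c), given $x_i$, the probability that $j_{i+1}\ne j_i-1$ is at most $q^{-j_i}$. The same estimate with $c$ in place of $y$ shows that $x_r\in\Gamma_r(c)$ with probability at least $1/2$. Conditioned on this event, $x_r$ is uniform in $\Gamma_r(c)$ by Witt's theorem.

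Put $\ell=d-u\ge k-2$, and suppose that $\partial(c,y)>u-r$, that is, $j_0<\ell+r$. If $j_r\ge\ell$, then some step fails to decrease $j$. If the last such step is followed by $i$ further steps, then it starts from a value $j\ge\ell+i-1$. Hence
\[
\Pr(j_r\ge\ell)\le\sum_{i\ge0}q^{1-\ell-i}\le2q^{1-\ell}.
\]
So at most $4q^{1-\ell}\sigma_r\le q^{5-k}\sigma_r$ elements of $\Gamma_r(c)$ have distance at most $u$ from $y$. This is a contradiction.
\end{proof}

\begin{prop}\label{exactball}
If a $(d,t)$-EKR set $Y$ has a centre, then $|Y|\le b_{d,t}$, with equality only if $Y$ is a ball.
\end{prop}
\begin{proof}
For even $t$ this is Lemma \ref{walk}. Let $t=2r+1$, so that $Y\subseteq\Gamma_{\le r+1}(c)$. By Lemma \ref{gate}(d), the $(r+1)$-spaces $W_y$ with $y\in Y\cap\Gamma_{r+1}(c)$ pairwise intersect non-trivially. As $d\ge2(r+1)+2$, Hsieh's theorem \cite{Hsieh} says that there are at most $\gauss{d-1}{r}$ such spaces, with equality only if they are all $(r+1)$-spaces on a point of $c^*$. Each of them belongs to the same number of generators. A point of $c^*$ is the annihilator of a hyperplane $U$ of $c$, and the ball defined by $U$ consists of $\Gamma_{\le r}(c)$ and all $y\in\Gamma_{r+1}(c)$ with $y\cap c\subseteq U$. The assertion follows.
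\end{proof}

The choice of $S$ in the next proof is the spreadness argument of Kupavskii and Zakharov \cite{KZ}, in the version for subspaces due to Ihringer and Kupavskii \cite{IK}.

\begin{lemma}\label{nearball}
Let $d$ be large, $t\ge2$ and $k\ge d/10$. Every $(d,t)$-EKR set $Y\subseteq\Gamma_{\le r+2}(c)$ with $|Y|\ge q^{-k/2}b_{d,t}$ has a centre.
\end{lemma}
\begin{proof}
We have $|Y|\ge q^{-k/2}\sigma_r$, so it suffices to find $c'$ with $|Y\cap\Gamma_r(c')|\ge q^{-O(1)}|Y|$. By Lemma \ref{sizes}(a) there is an $a\in\{0,1,2\}$ such that $Y'=Y\cap\Gamma_m(c)$, where $m=r+a$, has at least $|Y|/4$ elements. If $a=0$ we take $c'=c$, so let $a>0$. By Lemma \ref{gate}(d), the $m$-spaces $W_y$ with $y\in Y'$ pairwise meet in dimension at least $a$.

For a subspace $S$ of $c^*$ put $Y'(S)=\{y\in Y':S\subseteq W_y\}$. Choose $S$ of largest dimension $i$ subject to $|Y'(S)|\ge q^{-i(m+1)}|Y'|$. We have $|Y'(S)|\le q^{-i(d-m)}\sigma_m$, and Lemma \ref{sizes}(a) gives $|Y'|\ge q^{-3d}\sigma_m$. Thus $i(d-2m-1)\le3d$. Since $d-2m-1\ge k-5$, we get $i\le31$.

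Suppose that $\dim(W_y\cap S)<a$ for some $y\in Y'$. Then $Y'(S)$ is covered by the sets $Y'(S+p)$, where $p$ runs through the points of $W_y$ outside $S$. There are fewer than $q^{m+1}$ such points, which contradicts the maximality of $i$.

So every $W_y$ meets $S$ in dimension at least $a$, and some $a$-space $S_0\subseteq S$ satisfies $|Y'(S_0)|\ge q^{-O(1)}|Y|$. Let $T\subseteq c$ be the $(d-a)$-space with annihilator $S_0$. Every $y\in Y'(S_0)$ meets $T$ in dimension $d-m$, so $\partial(y,\pi_Ty)=r$. There are only $n_a=q^{O(1)}$ generators on $T$, and one of them serves as $c'$.
\end{proof}

\section{Eigenvalues of the Dual Polar Graph}\label{sec:scheme}

In Sections \ref{sec:scheme}--\ref{sec:star} we assume that $e>0$, so $s\ge2$, and that $d$ is large.

For real functions on $X$, let $\langle f,g\rangle$ be the mean of $fg$. Let $(T_jf)(x)$ be the mean of $f$ over the generators which meet $x$ in dimension $j$. The symmetric operators $T_j$ have common orthogonal eigenspaces $V_0,\ldots,V_d$, where $V_0$ consists of the constants. By \cite[Theorem 4.3.6]{Vanhove}, the eigenvalue of $T_j$ on $V_i$ is
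\[
\tau_j(i)=\frac1{\sigma_{d-j}}\sum_{u}(-1)^{i-u}\gauss{d-i}{j-u}\gauss iu q^{\binom{i-u}2+\binom{d-j-i+u}2+(d-j-i+u)e}.
\]
With $\mu=[d]/(\omega+1)=O(1)$, this gives
\begin{equation}\label{ev}
\tau_j(1)=\frac{[j]-\mu}{[d]-\mu},\qquad\tau_j(d)=(-s)^{j-d}.
\end{equation}
For $j\le2$, every non-zero term of the sum has absolute value $q^{\binom i2+\binom{d-i}2+(d-i)e+O(1)}$, and $\sigma_{d-j}=q^{\binom d2+de+O(1)}$. Hence $|\tau_j(i)|\le q^{O(1)-i(d-i+e)}$. This is at most $q^{O(1)-d}$ for $i=1$, and at most $q^{O(1)-3d/2}$ for $2\le i\le d-1$.

Put
\[
R=\frac{T_0-s^{-2}T_2}{1-s^{-2}},\qquad R'=a_0T_0+a_1T_1+a_2T_2,
\]
where
\[
a_2=\frac{\mu-(s+1)^{-1}}{q+s},\qquad a_1=\frac1{s+1}+(s-1)a_2,\qquad a_0=1-a_1-a_2.
\]
These coefficients are $O(1)$. A combination of $T_0$ and $T_2$ like $R$ was used by Metsch \cite{Metsch}. We write $f_1$ for the component of $f$ in $V_1$.

\begin{lemma}\label{mixing}
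If $f$ and $g$ have means $\alpha$ and $\beta$, then
\begin{align*}
|\langle f,Rg\rangle-\alpha\beta|&\le q^{O(1)-d}\|f_1\|\|g_1\|+q^{O(1)-3d/2}\|f\|\|g\|,\\
|\langle f,R'g\rangle-\alpha\beta|&\le q^{O(1)-3d/2}\|f\|\|g\|.
\end{align*}
\end{lemma}
\begin{proof}
Both operators fix the constants. We have $a_1+(q+1)a_2=\mu$ and $a_0-sa_1+s^2a_2=0$. So by \eqref{ev}, both operators vanish on $V_d$, and $R'$ also vanishes on $V_1$. The remaining eigenvalues were bounded above.
\end{proof}

\begin{cor}\label{cross}
Let $A,B\subseteq X$ have densities $\alpha,\beta$. If every element of $A$ meets every element of $B$ non-trivially, then $\alpha\beta\le q^{O(1)-2d}$.
\end{cor}
\begin{proof}
We have $\langle1_A,R1_B\rangle\le0$, so $\alpha\beta\le q^{O(1)-d}\sqrt{\alpha\beta}$.
\end{proof}

\section{EKR Sets, $t=d-1$}\label{sec:base}

\begin{defi}
Put $\theta=\theta_t=q^{-t/20}$. A generalized star $E$ is \emph{heavy} for a $(d,t)$-EKR set $Y$ if $3k\le t$ and $|Y\cap E|\ge\theta^3n_t$. We then say that $Y$ has a heavy star.
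\end{defi}

\begin{theorem}\label{base}
Let $t=d-1$. Every $(d,t)$-EKR set $Y$ with $|Y|\ge\theta n_t$ has a heavy star.
\end{theorem}
\begin{proof}
Put $f=1_Y$ and $\delta=|Y|/n_d$. Then $\delta\ge\theta/(\omega+1)\ge q^{-21d/20-O(1)}$.

\textbf{Step 1. Generators with many neighbours in $Y$.}
Since $\langle f,Rf\rangle\le0$, Lemma \ref{mixing} gives $\|f_1\|^2\ge q^{d-O(1)}\delta^2\ge q^{-O(1)}\theta\delta$. The function $g=T_{d-1}f$ records the proportion of neighbours which lie in $Y$. By \eqref{ev} we have $\tau_{d-1}(1)\ge q^{-2}$, so $\|g\|^2\ge\gamma\delta$ for some $\gamma=q^{-O(1)}\theta$.

Let $Z=\{z\in X:g(z)\ge\gamma/2\}$. As $g$ has mean $\delta$ and $0\le g\le1$, we obtain
\[
\langle f,T_{d-1}1_Z\rangle=\langle g,1_Z\rangle\ge\gamma\delta/2.
\]
Let $Y_1$ consist of those $x\in Y$ which have at least a proportion $\gamma/4$ of their neighbours in $Z$. Then $Y_1$ has density $\delta_1\ge\gamma\delta/4$.

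\textbf{Step 2. An element with many small intersections.}
We have $\sqrt{\delta_1\delta}\ge q^{-1.1d}$, so Lemma \ref{mixing} gives $\langle1_{Y_1},R'f\rangle\ge\delta_1\delta/2$. Hence $(T_jf)(x)\ge q^{-O(1)}\delta$ for some $x\in Y_1$ and some $j\le2$. Since $\sigma_{d-j}\ge q^{-O(1)}n_d$, at least $q^{-O(1)}|Y|$ elements of $Y$ meet $x$ in dimension at most $2$.

\textbf{Step 3. A popular point or a disjoint generator.}
Let $K$ be the intersection of $x$ with all its neighbours in $Z$. These neighbours meet $x$ in at least $\gamma[d]/4$ hyperplanes, so $q^{\dim K}\le4/\gamma$. Choose at most $d$ of them, $z_1,z_2,\ldots$, whose intersection with $x$ is already $K$. Let $K_i$ be the intersection of $z_i$ with all its neighbours in $Y$. In the same way $q^{\dim K_i}\le2/\gamma$.

Let $y\in Y$ meet $x$ in dimension $1$ or $2$. Either $x\cap y\subseteq K$, or Lemma \ref{gate}(c) gives an $i$ with $\dim(z_i\cap y)\le1$. If $z_i\cap y$ is a point, then it lies in $K_i$, because a neighbour of $z_i$ missing this point is disjoint from $y$ by Lemma \ref{gate}(c). So $y$ meets $K$, or meets some $K_i$, or is disjoint from some $z_i$.

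By the pigeonhole principle there are two possibilities. The first is that some point lies in at least $q^{-O(1)}\gamma|Y|/d\ge\theta^3n_t$ elements of $Y$, and then we are done. The second is that some $z\in Z$ is disjoint from all elements of a set $Y_2\subseteq Y$ with
\begin{equation}\label{Y2}
|Y_2|\ge q^{-O(1)}|Y|/d>q^{-1.1d}n_d.
\end{equation}

\textbf{Step 4. The second possibility.}
Fix $y_0\in Y_2$. Every neighbour of $z$ in $Y$ meets $y_0$ in a point $\langle u\rangle$, and so equals $(z\cap u^\perp)+\langle u\rangle$. Let $\cU$ contain one vector $u$ for each of these points, and put $l=\dim\langle\cU\rangle$. Then $|\cU|\ge\gamma[d]/2\ge q^{0.94d}$, $q^{d-l}\le2/\gamma$ and $l\ge0.9d$.

Let $\beta$ be the bilinear or sesquilinear form of the polar space. The underlying vector space is $y_0\oplus N\oplus z$, where $N=(y_0+z)^\perp$. The generators disjoint from $z$ have the form
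\[
y=\{v+Av+Cv:v\in y_0\}
\]
with linear maps $A\colon y_0\to N$ and $C\colon y_0\to z$. Every $A$ occurs. For fixed $A$, the forms $(v,w)\mapsto\beta(Cv,w)$ run through a coset of the additive group $\mathcal F$ of all alternating, symmetric or skew-Hermitian forms on $y_0$, in the orthogonal, symplectic or Hermitian case, respectively. If $y\in Y_2$, then $y$ meets every neighbour of $z$ in $Y$. This means that
\begin{equation}\label{cond}
Au=0\quad\text{and}\quad\beta(Cu,u)=0\qquad\text{for all }u\in\cU.
\end{equation}

\emph{Case 1: $Q^-(2d+1,q)$.} Here $\dim N=2$, so \eqref{cond} gives $|Y_2|\le q^{-2l}n_d$. This contradicts \eqref{Y2}.

\emph{Case 2: the Hermitian spaces, and $W(2d-1,q)$ with $q$ odd.} Consider the functions $u\mapsto\phi(u,u)$ on $\cU$ with $\phi\in\mathcal F$, and let $\rho$ be the dimension of their $\bbF_q$-span. There are at least $q^{\rho/2}$ such functions, so \eqref{cond} gives $|Y_2|\le q^{-\rho/2}n_d$. The span contains $u\mapsto\lambda(u)\overline{\lambda'(u)}$ for all linear forms $\lambda,\lambda'$, where the bar is trivial in the symplectic case.

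Choose linear forms $\lambda_1,\ldots,\lambda_4$ independently at random. Let $\cU_i$ consist of those $u\in\cU$ at which $\lambda_i$ is non-zero and the other three forms vanish. These events are pairwise independent for distinct $u$. So by Chebyshev's inequality, some choice gives $|\cU_i|\ge q^{-O(1)}|\cU|\ge q^{0.9d}$ for all $i$. The functions $\lambda\overline{\lambda_i}$ vanish on $\cU_j$ for $j\ne i$, and on $\cU_i$ they form a space of dimension $\dim\langle\cU_i\rangle\ge0.9d$. Hence $\rho\ge3.6d$, which again contradicts \eqref{Y2}.

\emph{Case 3: $Q(2d,q)$.} Here $\dim N=1$, so \eqref{cond} leaves at most $2/\gamma$ choices for $A$. The hyperplane $y+z$ depends only on $A$, and it meets the quadric in a $Q^+(2d-1,q)$. Hence one class of such a section contains at least $\gamma|Y_2|/4\ge\theta^3n_t$ elements of $Y$.

If $t$ is even, this class is a heavy hyperbolic star. If $t$ is odd, then distances within the class are even, and these elements form a $(d,d-2)$-EKR set. By Lemma \ref{transfer}(b) they yield equally many pairwise intersecting generators of $Q(2d-2,q)$. By Corollary \ref{cross} their number is at most $q^{O(1)-d}n_t$, a contradiction.
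\end{proof}

\section{EKR Sets Close to a Star}\label{sec:star}

\begin{lemma}\label{unique}
A $(d,t)$-EKR set $Y$ has at most one heavy star.
\end{lemma}
\begin{proof}
Suppose that $E\ne E'$ are heavy. After changing $\Pi$ if necessary, they are stars with vertices $U\ne U'$. For $Q(2d,q)$ with $q$ even we now use the symplectic model, so that the form is non-degenerate. Put $F=U+(U'\cap U^\perp)$ and $\dim F=k+h$. Then $h\le k\le t/3$. Let $E_F$ be the set of generators on $F$. We have maps $\pi_F\colon E\to E_F$ and $\pi_U\colon E'\to E_F$.

Since $F^\perp=U+(U+U')^\perp$, there is a complement $W\subseteq(U+U')^\perp$ of $F$ in $F^\perp$. It is non-degenerate. The isometries of $W$, extended by the identity on $W^\perp$, fix $U+U'$ pointwise and act transitively on $E_F$. Hence each of the two maps has fibres of constant size.

The proportion of $x\in E$ with $x\cap F\ne U$ is at most $[h]/(q^{t-1+e}+1)\le\theta^3/2$. The proportion of $x'\in E'$ containing $U$ is also at most $\theta^3/2$. Discard these generators. What remains of $Y\cap E$ and of $Y\cap E'$ has images of density at least $\theta^3/2$ in $E_F$. The quotient $F^\perp/F$ has rank $t-h\ge2t/3$. So Corollary \ref{cross} gives remaining elements $x$ and $x'$ for which $\pi_Fx$ and $\pi_Ux'$ are opposite in $E_F$. By Lemma \ref{gate}(a),
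\[
\partial(x',x)=\partial(x',\pi_Ux')+\partial(\pi_Ux',\pi_Fx)+\partial(\pi_Fx,x)\ge1+(t-h)+h,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lift}
Let $Y$ be a $(d,t)$-EKR set with $6\le3k\le t$. Let $P$ be a point, and let $E$ be a generalized star whose vertex contains $P$. If $|\pi_PY\cap E|\ge6\theta n_t$, then $Y$ has a heavy star.
\end{lemma}
\begin{proof}
Suppose first that $E$ is hyperbolic. Lift $Y$ to a set $Y^+$ in one class of $Q^+(2d+1,q)$. The set $\iota^{-1}(E)$ is the union of two half-stars whose vertices contain $P$. As $\iota$ commutes with $\pi_P$, one of them contains at least $3\theta n_t$ elements of $\pi_PY^+$. Change $\Pi$ so that it contains the vertex of this half-star.

So in all cases we may assume that $E$ is a star with vertex $U\supseteq P$, and that $|\pi_PY\cap E|\ge3\theta n_t$. For every $z\in\pi_PY\cap E$ choose $y_z\in Y$ with $\pi_Py_z=z$, and give $z$ the colour $y_z\cap U$. This colour is $U$ or a hyperplane of $U$.

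Suppose that opposite elements $z,z'$ have different colours. The two colours span $U$, so $y_z\cap y_{z'}\subseteq U^\perp\subseteq P^\perp$. Therefore $y_z\cap y_{z'}\subseteq z\cap z'=U$. The inclusion is proper because the colours differ, and this contradicts $\partial(y_z,y_{z'})\le t$. So opposite elements have the same colour.

If every colour class had less than a third of the elements, we could split $\pi_PY\cap E$ into two unions of colour classes, each of size at least $\theta n_t$. This contradicts Corollary \ref{cross} in $U^\perp/U$. Hence some $(k-1)$-space $U'\subseteq U$ lies in at least $\theta n_t$ elements of $Y$. These form a $(t+1,t)$-EKR set in $U'^\perp/U'$. Theorem \ref{base} gives a heavy star there, and it is also a heavy star of $Y$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first prove the stability theorem.

\begin{theorem}\label{stab}
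There is an absolute constant $C$ with the following property. Let $e>0$ and $2\le t<d$, and let $Y$ be a $(d,t)$-EKR set with no centre and no heavy star. Then
\[
|Y|\le\Phi(d,t):=q^C\bigl(k^2\theta_tn_t+q^{-k/2}b_{d,t}\bigr).
\]
In particular $|Y|\le q^{-d/30}m_{d,t}$ if $d$ is large.
\end{theorem}
\begin{proof}
The last assertion follows from the first by Lemma \ref{sizes}(c). We prove the first by induction on $d$. The argument below works for $d\ge d_1$, where $d_1$ is absolute and does not depend on $C$, provided that $A:=q^C\ge100$. We choose $C$ so large that also $\Phi(d,t)\ge n_d$ for $d<d_1$. So let $d\ge d_1$. By Theorem \ref{base} we may assume that $k\ge2$.

Suppose that $Y\subseteq\Gamma_{\le r+2}(c)$ for some $c$. If $k\ge d/10$, then Lemma \ref{nearball} gives $|Y|<q^{-k/2}b_{d,t}$. If $k<d/10$, then Lemma \ref{sizes} gives $|Y|\le q^{O(d)}b_{d,t}\le\theta_tn_t$. So we may assume that there is no such $c$. In particular $t\ge5$.

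Take $P$ and $Y^\circ$ as in Proposition \ref{rec}. We apply Lemma \ref{walk} in $P^\perp/P$ to show that neither $\pi_PY$ nor $Y^\circ$ has a centre. If $c$ is a centre of $\pi_PY$, then every $y\in Y$ satisfies $\partial(c,\pi_Py)\le t-r$. If $c$ is a centre of the $(d-1,t-2)$-EKR set $Y^\circ$, then Lemma \ref{gate}(a) allows us to take $u=t-\partial(y,\pi_Py)$, and we get $\partial(c,\pi_Py)\le u-(r-1)$. In both cases $\partial(c,y)\le t-r+1\le r+2$ for all $y\in Y$, which we have excluded.

By Lemma \ref{unique}, each of the two sets has at most one heavy star, and the induction hypothesis applies once that star is removed. Using Lemma \ref{lift} for $\pi_PY$, we obtain
\begin{equation}\label{step}
|Y|\le\kappa\bigl(\Phi(d-1,t)+\Delta\bigr)+(\omega+1)\bigl(\Phi(d-1,t-2)+n_{t-2}\bigr),
\end{equation}
where $\Delta=6\theta_tn_t$ if $3k\le t$, and $\Delta=n_t$ otherwise.

Put $\xi=b_{d-1,t}/b_{d,t}$. By Lemma \ref{sizes}(b), the terms of \eqref{step} involving $b$ add up to
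\[
Aq^{-k/2}b_{d,t}\Bigl(\kappa q^{1/2}\xi+(1+\omega^{-1})q^{-1/2}(1-\xi)\Bigr),
\]
and $\xi\le q^{-r}+q^{-d/3}$. If $k<d/2$, then the bracket is at most $q^{-1/2}+o(1)$. If $k\ge d/2$, then $\kappa=1+o(1)$, and since $r\ge2$ the bracket is at most $q^{-1/2}+q^{-3/2}-q^{-5/2}+o(1)$. In both cases it is at most $0.9$.

The other terms of \eqref{step} add up to
\[
\Sigma=\kappa A(k-1)^2\theta_tn_t+\kappa\Delta+(\omega+1)\bigl(A(k+1)^2\theta_{t-2}+1\bigr)n_{t-2}.
\]
If $3k>t$, we apply Lemma \ref{sizes}(c) to $(d,t)$ and to $(d-1,t-2)$. Together with $\omega b_{d-1,t-2}\le b_{d,t}$, this gives
\[
\Sigma\le Ad^2q^{O(1)-d}b_{d,t}\le0.1Aq^{-k/2}b_{d,t}.
\]
If $3k\le t$, then $(\omega+1)n_{t-2}\le q^{O(1)-2t/3}n_t$. Moreover, $(k-1)^2\le(1-2^{1-k})(k^2-1)$, so $\kappa(k-1)^2\le k^2-1+o(1)$. Hence
\[
\Sigma\le\bigl(k^2-1+18/A+o(1)\bigr)A\theta_tn_t\le Ak^2\theta_tn_t.
\]
In both cases $|Y|\le\Phi(d,t)$.
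\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be large and let $Y$ be a largest $(d,t)$-EKR set, so that $|Y|\ge m_{d,t}$. If $Y$ has a centre, then it is a ball by Proposition \ref{exactball}. So assume that it has none.

\textbf{Case $e>0$.}
By Theorem \ref{stab}, $Y$ has a heavy star $E$. By Lemma \ref{unique}, Theorem \ref{stab} also applies to $Y\setminus E$, so $|Y\setminus E|=o(m_{d,t})$. After changing $\Pi$ if necessary, $E$ is a star with vertex $U$. Suppose that there is a $y\in Y\setminus E$. By Lemma \ref{gate}(a), no element of $E$ opposite to $\pi_Uy$ lies in $Y$. So $|Y|\le\frac23n_t+o(m_{d,t})<m_{d,t}$, a contradiction. Hence $Y=E$.

For $e=0$, let $Y^+$ and $Y^-$ be the parts of $Y$ in the two classes, with $|Y^+|\ge|Y^-|$. We use the map $\iota$ of Lemma \ref{transfer} to a section $Q(2d-2,q)$, and mark the numbers belonging to this section by a prime.

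\textbf{Case $e=0$, $t$ odd.}
We have $n_t=2n'_{t-1}$, and $b_{d,t}=2b'_{d-1,t-1}$ by \eqref{ballsize}. Both $\iota Y^+$ and $\iota Y^-$ are $(d-1,t-1)$-EKR sets. By the first case, both have size exactly $m'_{d-1,t-1}$, and each is a ball or a generalized star. If one is a ball, then $k\ge d/10$ by Lemma \ref{sizes}(c), and $Y$ contains some $\Gamma_r(c)$ by Lemma \ref{transfer}(b). Then $Y$ has a centre, contrary to our assumption.

So $Y^+$ and $Y^-$ are half-stars with vertices $U$ and $U'$ of dimension $k$, and $3k\le t$ by Lemma \ref{sizes}(c). In $U'^\perp/U'$, which has rank $t>k$, each class contains a generator disjoint from the image of $U\cap U'^\perp$. Hence some $y\in Y^-$ satisfies $y\cap U=U\cap U'$. Some $x\in Y^+$ has $\partial(x,\pi_Uy)\ge t-1$. Now Lemma \ref{gate}(a) gives $t\ge k-\dim(U\cap U')+t-1$. So $Y$ is as in Example \ref{ex}(d).

\textbf{Case $e=0$, $t$ even.}
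If $t=d-1$, then $Y$ is one class of generators \cite{PSV}, which is a half-star. Let $t\le d-2$, and put $m'=m'_{d-1,t}$. By Lemma \ref{transfer}(b) we have $m'\le m_{d,t}\le2|Y^+|$.

Suppose that $Y^+\subseteq\Gamma_{\le r}(c)$ for some $c$. By Lemma \ref{sizes}, we then have $k\ge d/10$, and $Y^+$ contains at least a third of $\Gamma_r(c)$. So $c$ is a centre of $Y$, which is excluded. By Lemmas \ref{walk} and \ref{transfer}(b) it follows that, for every choice of $\Pi$, the $(d-1,t)$-EKR set $\iota Y$ has no centre.

By Theorem \ref{stab}, $\iota Y^+$ has a heavy star $E$. Choose $\Pi$ so that $E$ is a star, with vertex $U$ say. Lemma \ref{unique} and Theorem \ref{stab} give $|\iota Y\setminus E|=o(m')$. Hence $|\iota Y^+\cap E|\ge n'_t/3$.

For $x\in Y^+$ and $y\in Y^-$ the distance $\partial(x,y)$ is odd, so $\partial(\iota x,\iota y)\le t-1$. Corollary \ref{cross} in $U^\perp/U$ therefore gives $|\iota Y^-\cap E|=o(m')$. Thus $|Y|\le|\iota Y^+\cap E|+o(m')$.

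Suppose that some $y\in Y$ satisfies $y\in Y^-$ or $\iota y\notin E$. Then no element of $E$ opposite to $\pi_U\iota y$ lies in $\iota Y^+$. So $|Y|\le\frac23n'_t+o(m')<m'$, a contradiction. Hence $Y$ is contained in a half-star, and so it equals this half-star.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allranks}]
By Theorem \ref{main} we may assume that $d<d_0$. For $t\ge2$ and $k\ge2$, Proposition \ref{rec} gives
\[
c_{d,t}\le3c_{d-1,t}+2q^{d-1+e}c_{d-1,t-2}.
\]
Iterating, we reach a bounded number of terms $c_{d',t'}$ with $t'=t-2j$, and with $t'\le1$ or $d'=t'+1$. For these we have $c_{d',t'}=O(n^*_{t'})$ by \cite{Stanton,PSV}, except when $e=\frac12$ and $t$ is even. In that case $c_{d',t'}=O(\sqrt q\,n_{t'})$ by \cite{PSV,Metsch}.

Apart from this factor $\sqrt q$, such a term contributes $O(q^{\psi(j)})$, where
\[
\psi(j)=j(d+e)-\binom{j+1}2+\binom{t-2j}2+(t-2j)e^*.
\]
Here $e^*=1$ if $e=0$ and $t$ is even, and $e^*=e$ otherwise. The function $\psi$ is convex, $q^{\psi(0)}\le n_t^*$, and $q^{\psi(r)}\le b_{d,t}$. The result follows.
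\end{proof}

\section{Conclusions}

Theorem \ref{main} leaves open the ranks below $d_0$. Our estimates lose constant powers of $q$, so these ranks remain open even for large $q$, apart from the cases covered by \cite{BH,IM,PSV}.

Some condition on the rank is necessary for the classification. In $Q^+(7,q)$ with $t=3$, take all neighbours of a generator $c$, together with all generators of the class of $c$ on some point. This set has the maximum size $n_3$, but it does not occur in Example \ref{ex}. We know of no exception to the formula for the size, and Corollary \ref{allranks} supports it.

\begin{conjecture}
In every finite classical polar space, $c_{d,t}=m_{d,t}$ for $2\le t\le d-1$.
\end{conjecture}

\end{document}
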